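\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title{Tensor products of ample vector bundles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
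Langer recently showed that ampleness of vector bundles on an arbitrary
scheme is preserved by tensor products, by divided powers and, more
generally, by polynomial representations without constant term. We give a
short elementary proof of these theorems, in the same generality. The
required sections are written down as coefficients of a characteristic
polynomial. Geometric invariant theory, geometric reductivity and
noetherian approximation are not used.
\end{abstract}

\maketitle

\section*{Introduction}

Ampleness of a vector bundle \(E\) on a scheme \(X\) means ampleness of the
line bundle \(\cO_{\PP_X(E)}(1)\). For schemes of finite type over an
algebraically closed field, this property was shown to pass to tensor
products by Hartshorne \cite[Corollary~5.3]{Hartshorne} in characteristic
zero, and by Barton \cite{Barton} in positive characteristic under a
properness assumption. The non-proper case, which goes back to a question in
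\cite{Hartshorne}, was settled by Langer \cite[Theorem~0.1]{Langer}. His
result is the case \(S=\Spec k\) of the first of the following two theorems,
both of which are also due to him.

\begin{theorem}[{\cite[Theorem~0.2]{Langer}}]\label{tensor}
For every morphism of schemes \(f\colon X\to S\), the tensor product of two
\(f\)-ample vector bundles on \(X\) is \(f\)-ample.
\end{theorem}

\begin{theorem}[{\cite[Theorem~0.3]{Langer}}]\label{polynomial}
Suppose that \(W\) is a polynomial \(\GL_{r,S}\)-module which is finite
locally free of positive rank and satisfies \(W_0=0\). Then for every
morphism \(f\colon X\to S\) and every \(f\)-ample vector bundle \(E\) of rank
\(r\ge1\), the associated bundle \(E(W)\) is \(f\)-ample.
\end{theorem}

Langer first treats \(\Ext^2E\), by presenting \(\PP_X(\Ext^2E)\) as a
quotient by a symplectic group. This uses the fundamental theorems of
De~Concini and Procesi \cite{DCP}, Seshadri's relative geometric invariant
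theory \cite{Seshadri}, the Hilbert--Mumford criterion and power reductivity
\cite{vdK}. A second application of power reductivity leads from tensor
powers to divided powers, and noetherian approximation removes the finiteness
assumptions. The later extension to weakly positive bundles
\cite{Langer-weak} is deduced from these theorems.

The proof given here needs none of these tools. We go in the opposite order
and prove the following special case directly. Theorems~\ref{tensor}
and~\ref{polynomial} follow from it in a few lines.

\begin{theorem}\label{divided}
The divided powers \(\Gamma^dE\), \(d\ge1\), of an ample vector bundle \(E\)
on an arbitrary scheme are ample.
\end{theorem}

Here is the idea. A point of \(\PP_X(\Gamma^dE)\) is a nonzero form \(\phi\)
of degree \(d\) on a fiber of \(E\), up to a scalar. Choose a vector \(v\)
with \(\phi(v)\neq0\). If \(m=dk\) is large, then \(v^m\) is a linear
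combination of values of global sections of \(\Sym^mE\). In characteristic
zero we may simply pair these sections with \(t=\phi^k\), because the
apolarity pairing satisfies \(\langle v^m,t\rangle=m!\,t(v)\). To avoid the
factor \(m!\), we attach to \(s\in\Sym^mE\) and \(t\in\Sym^mE^*\) an
\emph{endomorphism} \(\Theta(s,t)\) instead of a scalar. It is defined over
\(\ZZ\), and \(\Theta(v^m,t)\) has the eigenvalue \(c\,t(v)\), where the
integer \(c\) is prime to a given prime \(p\). The coefficients of the
characteristic polynomial then supply the sections that we need. To obtain
\(\Theta\), we multiply \(s\) and \(t\) by products of minors, apply the
apolarity pairing in a larger number of variables, and divide by a power of
\(p\).

Several ingredients have precedents. In characteristic zero, Laytimi and Nahm
\cite{LN} proved that tensor products of semiample bundles are semiample by
taking traces of products of multiplication and contraction operators on a
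symmetric power. Theirs is the closest earlier argument known to us. The use
of a determinant in place of a trace, and the exponent \(p^e-1\), are
suggested by Haboush's proof of geometric reductivity \cite{Haboush}: the
bundle \(N\) in Section~\ref{sec:operator} has the highest weight of a
Steinberg module. The monomial singled out in Lemma~\ref{pairing} is familiar
from Frobenius splitting \cite[Section~1.3]{BK}, and the product of minors
\(\Delta\) below, together with its leading term, appears in that context in
the work of Knutson \cite{Knutson}. No result from these four sources is
assumed.

Section~\ref{sec:prelim} contains standard facts on ampleness and a lemma on
factorials. The endomorphism \(\Theta\) is constructed in
Section~\ref{sec:operator}. Theorem~\ref{divided} is proved in
Section~\ref{sec:divided}, and the other two theorems are deduced in
Section~\ref{sec:applications}. Langer's example of a non-ample extension
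\cite[Theorem~0.4]{Langer} is independent of these results and is not
discussed here.

\subsection*{Notation}

As in \cite{Langer}, vector bundles are finite locally free and have positive
rank everywhere, and \(\PP_X(E)=\operatorname{Proj}_X(\Sym E)\). Given
\(f\colon X\to S\), the bundle \(E\) is \emph{\(f\)-ample} if its restriction
to \(f^{-1}(T)\) is ample for every affine open \(T\subset S\). This is the
same as relative ampleness of \(\cO_{\PP_X(E)}(1)\) over \(S\)
\cite[Tag~01VH]{Stacks}.

We write \(E(x)=E\otimes\kappa(x)\) for the fiber at \(x\in X\), and \(s(x)\)
for the value of a section \(s\). A section \emph{vanishes outside \(U\)} if
its value at every point outside \(U\) is zero. The symbol \(\Sym^mE^*\)
stands for \(\Sym^m(E^*)\). Its elements are forms of degree \(m\) on \(E\),
and \(\Gamma^mE=(\Sym^mE^*)^*\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Sections of symmetric powers}

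For a line bundle \(L\) on a scheme \(Y\) and a section
\(\sigma\in H^0(Y,L^m)\), \(m>0\), let \(Y_\sigma\) be the open set where
\(\sigma\) does not vanish. By definition, \(L\) is ample if \(Y\) is
quasi-compact and is covered by affine sets of the form \(Y_\sigma\). In that
case \(Y\) is separated and the sets \(Y_\sigma\) form a basis of its
topology. Moreover, every section of a quasi-coherent sheaf over \(Y_\sigma\)
then extends to \(Y\) after multiplication by a power of \(\sigma\). See
\cite[Tags 01PS, 09MP, 01Q3 and 01PW]{Stacks}.

Let \(E\) be a vector bundle on \(X\), and let \(\pi\colon Y=\PP_X(E)\to X\)
be the projection. For \(m\ge0\) we identify \(H^0(Y,\cO_Y(m))\) with
\(H^0(X,\Sym^mE)\). A section \(\sigma\) of \(\Sym^mE\) vanishes outside
\(U\) exactly when \(Y_\sigma\subset\pi^{-1}(U)\). The next three lemmas are
variants of \cite[Propositions~2.2 and~3.2]{Hartshorne}. We include proofs
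because \(X\) is arbitrary.

\begin{lemma}\label{criterion}
The bundle \(E\) is ample if and only if \(X\) is quasi-compact and, for every
affine open \(U\subset X\) and every \(y\in\pi^{-1}(U)\), there are \(m>0\)
and \(\sigma\in H^0(X,\Sym^mE)\) with \(y\in Y_\sigma\subset\pi^{-1}(U)\).
\end{lemma}

\begin{proof}
The scheme \(Y\) is quasi-compact if and only if \(X\) is. The condition is
necessary because the sets \(Y_\sigma\) form a basis. It is sufficient
because a set \(Y_\sigma\) contained in \(\pi^{-1}(U)\) is the affine scheme
\(D_+(\sigma|_U)\).
\end{proof}

\begin{lemma}\label{sums}
If \(E\) is the sum of the images of homomorphisms \(E_i\to E\) from ample
vector bundles, then \(E\) is ample. In particular, ampleness passes to
finite direct sums and to quotient bundles.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{criterion}. The scheme \(X\) is quasi-compact since the
\(E_i\) are ample. A point \(y\) over \(x\in U\) is given by a nonzero linear
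form on \(E(x)\otimes\kappa(y)\). The pullback of this form to some \(E_i\)
is nonzero, so it defines a point of \(\PP_X(E_i)\). Choose a section of some
\(\Sym^mE_i\), \(m>0\), which is nonzero at this point and vanishes outside
\(U\). Its image in \(\Sym^mE\) is the required \(\sigma\).
\end{proof}

\begin{lemma}\label{span}
Let \(E\) be ample, let \(U\subset X\) be an affine open, and let \(x\in U\).
For all large \(m\), the space \(\Sym^mE(x)\) is spanned by values of global
sections of \(\Sym^mE\) that vanish outside \(U\).
\end{lemma}

\begin{proof}
Let \(A=\Sym E(x)\), and let \(A'\subset A\) be the graded subspace spanned
by the values in question. Cover \(\pi^{-1}(x)\) by finitely many sets
\(Y_{\sigma_i}\subset\pi^{-1}(U)\) that meet it. The forms \(\sigma_i(x)\)
have no common zero, so \(A\) is a finite module over the
\(\kappa(x)\)-algebra \(C\) which they generate. Clearly \(A'\) is a
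\(C\)-submodule.

Let \(w\in H^0(U,\Sym^jE)\). For some \(l\), the restriction of
\(\sigma_i^lw\) to \(Y_{\sigma_i}\) extends to a section \(\tau\) on \(Y\).
As \(Y_{\sigma_i}\) contains the generic point of \(\pi^{-1}(x)\), we have
\(\tau(x)=\sigma_i(x)^lw(x)\). Since \(\sigma_i\tau\) vanishes outside \(U\),
it follows that \(\sigma_i(x)^{l+1}w(x)\in A'\). The elements \(w(x)\) span
\(A\), so the finite \(C\)-module \(A/A'\) is killed by a power of each
\(\sigma_i(x)\). Hence it is finite-dimensional, and it vanishes in large
degrees.
\end{proof}

\subsection{Dividing the apolarity pairing}

For a vector bundle \(F\), the apolarity pairing between \(\Sym^DF\) and
\(\Sym^DF^*\) is given by
\[
\langle v_1\cdots v_D,\ \xi_1\cdots\xi_D\rangle
=\sum_{\rho\in\mathfrak S_D}\ \prod_{i=1}^D\xi_{\rho(i)}(v_i).
\]
In dual bases \((z_j)\) and \((\zeta_j)\) it reads
\(\langle z^\alpha,\zeta^\beta\rangle=\alpha!\,\delta_{\alpha\beta}\), where
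\(\alpha!=\prod_j\alpha_j!\). In suitable degrees, a single monomial
minimizes the \(p\)-adic valuation of \(\alpha!\).

\begin{lemma}\label{pairing}
Let \(p\) be a prime, let \(e,\ell\ge1\), and put \(n=p^e-1\). Let \(p^\nu\)
be the largest power of \(p\) dividing \((n!)^\ell\). For
\(\alpha\in\ZZ_{\ge0}^\ell\) with \(\sum_j\alpha_j=\ell n\), put
\(\varepsilon_\alpha=\alpha!/p^\nu\).
\begin{enumerate}
\item The number \(\varepsilon_\alpha\) is an integer. It is prime to \(p\)
if and only if \(\alpha=(n,\dots,n)\).
\item For every vector bundle \(F\) of rank \(\ell\) on a scheme \(X\), there
is a bilinear map
\[
B\colon\Sym^{\ell n}F\times\Sym^{\ell n}F^*\longrightarrow\cO_X
\]
with \(B(z^\alpha,\zeta^\beta)=\varepsilon_\alpha\delta_{\alpha\beta}\) in
every pair of dual local bases. It commutes with base change.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For \(1\le i\le e\), summing the inequalities
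\(\lfloor\alpha_j/p^i\rfloor\ge(\alpha_j+1)/p^i-1\) gives
\[
\sum_j\lfloor\alpha_j/p^i\rfloor\ \ge\ \ell(p^{e-i}-1)
=\ell\lfloor n/p^i\rfloor .
\]
If \(\alpha\ne(n,\dots,n)\), then some \(\alpha_j\) is at least \(p^e\), so
the inequality is strict for \(i=e\). Now sum over \(i\) and use Legendre's
formula \(v_p(a!)=\sum_{i\ge1}\lfloor a/p^i\rfloor\).

(2) We have to check that the formula is preserved by a change of basis. It
suffices to do so for the generic invertible matrix \(g\), over the ring
\(\ZZ[g_{ij},(\det g)^{-1}]\). This ring is torsion free, and \(p^\nu B\) is
the apolarity pairing, which does not depend on the basis.
\end{proof}

\section{The endomorphism attached to a pair of forms}\label{sec:operator}

\begin{proposition}\label{operator}
Let \(E\) be a vector bundle of rank \(r\) on a scheme \(X\), let \(m\ge1\),
and let \(p\) be a prime. There exist a vector bundle \(M\) on \(X\), an
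\(\cO_X\)-bilinear map
\[
\Theta\colon\Sym^mE\times\Sym^mE^*\longrightarrow\mathcal{E}nd(M)
\]
and an integer \(c\) prime to \(p\) with the following property. For every
point \(\Spec K\to X\) with values in a field, every nonzero \(v\in E_K\) and
every \(t\in\Sym^mE_K^*\), the endomorphism \(\Theta(v^m,t)\) of \(M_K\) has
the eigenvalue \(c\,t(v)\).
\end{proposition}

\begin{proof}
\emph{Step 1: Construction of \(\Theta\).}
Choose \(n=p^e-1\ge m\) and put
\[
M=E^{\otimes(n-m)}\otimes\bigotimes_{k=2}^{r}(\Ext^kE)^{\otimes n},
\qquad
N=\bigotimes_{k=1}^{r-1}(\Ext^kE)^{\otimes n},
\qquad
F=E^{\oplus r}.
\]
Let \(\iota_1,\dots,\iota_r\colon E\to F\) be the inclusions. Each subset
\(J\subset\{1,\dots,r\}\) with \(k\) elements gives a map
\[
\Ext^kE\longrightarrow\Sym^kF,
\qquad
v_1\wedge\dots\wedge v_k\longmapsto
\det\bigl(\iota_j(v_i)\bigr)_{1\le i\le k,\ j\in J}.
\]
Apply this map with \(J=\{1,\dots,k\}\) to each factor \(\Ext^kE\) of \(M\)
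(including the factors \(E=\Ext^1E\)), and with \(J=\{r-k+1,\dots,r\}\) to
each factor \(\Ext^kE\) of \(N\). Apply \(\Sym^m\iota_1\) to \(\Sym^mE\).
Multiplying the results in \(\Sym F\), we obtain a trilinear map
\[
\mu\colon\Sym^mE\times M\times N\longrightarrow\Sym^{r^2n}F,
\]
since the total degree is \(n\sum_{k\le r}k+n\sum_{k<r}k=r^2n\). Exterior
powers and tensor products commute with duals, so the same construction for
\(E^*\) gives
\[
\mu'\colon\Sym^mE^*\times M^*\times N^*\longrightarrow\Sym^{r^2n}F^*.
\]
Let \(B\) be the pairing of Lemma~\ref{pairing} for \(F\), with
\(\ell=r^2\). We define \(\Theta(s,t)\) by
\begin{equation}\label{def}
a'\bigl(\Theta(s,t)a\bigr)
=\sum_b B\bigl(\mu(s,a,b),\,\mu'(t,a',b^*)\bigr)
\qquad(a\in M,\ a'\in M^*),
\end{equation}
where \(b\) runs over a local basis of \(N\) and \(b^*\) over the dual basis.
The tensor \(\sum_bb\otimes b^*\) does not depend on the basis. Hence
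\(\Theta\) is globally defined and commutes with base change.

\medskip
\noindent
\emph{Step 2: An eigenvector.}
Extend \(v=x_1\) to a basis \(x_1,\dots,x_r\) of \(E_K\), with dual basis
\(\xi_1,\dots,\xi_r\). Let \(x_{ij}=\iota_j(x_i)\), and let \((\xi_{ij})\) be
the dual basis of \(F_K^*\). All the spaces above acquire their standard
monomial bases. Give \(x_i,\xi_i,x_{ij},\xi_{ij}\) the \emph{weight} \(i\),
and extend weights additively to products. The maps \(\mu\) and \(\mu'\)
preserve total weight, and monomials of different weights are orthogonal
under \(B\).

Let \(a_0\) be the basis vector of \(M_K\) which has
\(x_1\wedge\dots\wedge x_k\) in every factor \(\Ext^kE_K\). It is the only
basis vector of least weight. Likewise, \(\xi_1^m\) is the only monomial of
least weight in \(\Sym^mE_K^*\). Take \(s=x_1^m\) and \(a=a_0\) in
\eqref{def}, and let \(t\) and \(a'\) be basis vectors. Since \(b\) and
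\(b^*\) have the same weight, every term vanishes unless \(t=\xi_1^m\) and
\(a'=a_0^*\). For arbitrary \(t\), the coefficient of \(\xi_1^m\) in \(t\) is
\(t(v)\). Therefore
\[
\Theta(v^m,t)\,a_0=c\,t(v)\,a_0,
\qquad
c=\sum_bB\bigl(\mu(x_1^m,a_0,b),\,\mu'(\xi_1^m,a_0^*,b^*)\bigr).
\]
For each basis vector \(b\), the element \(\mu(x_1^m,a_0,b)\) is a product of
minors of the matrix \((x_{ij})\). Let
\(P_b=\sum_\alpha P_{b,\alpha}x^\alpha\in\ZZ[x_{ij}]\) be this product, formed
over \(\ZZ\). The element \(\mu'(\xi_1^m,a_0^*,b^*)\) is the same polynomial
in the \(\xi_{ij}\). So we may take for \(c\) the integer
\begin{equation}\label{constant}
c=\sum_b\sum_\alpha\varepsilon_\alpha P_{b,\alpha}^2,
\end{equation}
which is independent of the point, of \(v\) and of \(t\).

\medskip
\noindent
\emph{Step 3: The integer \(c\) is prime to \(p\).}
Put \(\omega=(n,\dots,n)\), so that \(x^\omega=\prod_{i,j}x_{ij}^n\). Let
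\(b_0\) be the basis vector of \(N_K\) which has
\(x_{r-k+1}\wedge\dots\wedge x_r\) in every factor \(\Ext^kE_K\). Then
\[
P_{b_0}=\Delta^n,
\qquad
\Delta=\prod_{k=1}^{r}\det(x_{ij})_{i,j\le k}\cdot
\prod_{k=1}^{r-1}\det(x_{ij})_{i,j>r-k}.
\]
Order monomials lexicographically, with
\(x_{1r}>\dots>x_{11}>x_{2r}>\dots>x_{r1}\). The leading term of any minor
is, up to sign, the product of its antidiagonal entries. The antidiagonals of
the \(2r-1\) minors in \(\Delta\) are the lines \(i+j=2,3,\dots,2r\), and
these partition the matrix. Thus the leading term of \(\Delta^n\) is
\(\pm x^\omega\), and \(P_{b_0,\omega}=\pm1\).

Every other basis vector \(b\) has smaller weight than \(b_0\). All monomials
of \(P_b\) then have smaller weight than \(x^\omega\), so \(P_{b,\omega}=0\).
By Lemma~\ref{pairing}(1) and \eqref{constant},
\[
c\equiv\varepsilon_\omega\sum_bP_{b,\omega}^2=\varepsilon_\omega
\not\equiv0\pmod p.\qedhere
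\]
\end{proof}

\begin{example}
Let \(r=m=p=2\) and \(n=3\), so that \(M=E\otimes(\Ext^2E)^{\otimes3}\) has
rank two. In characteristic two, \eqref{def} shows that
\(\Theta(x_1^2,\xi_1^2)\) is the identity, whose trace is zero. This is why
the next proof uses the whole characteristic polynomial.
\end{example}

\section{Ampleness of divided powers}\label{sec:divided}

\begin{proof}[Proof of Theorem~\ref{divided}]
The underlying scheme \(X\) is quasi-compact, so it is a finite disjoint
union of open subsets on which \(E\) has constant rank. We may treat these
separately. Let \(\pi\colon Y=\PP_X(\Gamma^dE)\to X\) be the projection, and
put \(L=\cO_Y(1)\). The tautological surjection \(\pi^*\Gamma^dE\to L\) is
the same thing as a nowhere vanishing section
\[
\phi\in H^0\bigl(Y,\pi^*\Sym^dE^*\otimes L\bigr).
\]
We check the condition of Lemma~\ref{criterion} for an affine open
\(U\subset X\) and a point \(y\in Y\) lying over \(x\in U\).

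Let \(K\) be an algebraic closure of \(\kappa(y)\), and trivialize \(L\) at
\(y\). Then \(\phi_y:=\phi(y)\) is a nonzero form of degree \(d\) on
\(E_K=E(x)\otimes K\). Choose \(v\in E_K\) with \(\phi_y(v)\ne0\). By
Lemma~\ref{span}, for some \(m=dk>0\) we can write
\[
v^m=\sum_{i=1}^h\lambda_is_i(x),
\]
where \(\lambda_i\in K\) and the sections \(s_i\in H^0(X,\Sym^mE)\) vanish
outside \(U\).

Let \(p\) be the characteristic of \(K\) if it is positive, and any prime
otherwise. Take \(M\), \(\Theta\) and \(c\) from
Proposition~\ref{operator}. In both cases \(c\neq0\) in \(K\). Pulling
\(\Theta\) back to \(Y\) and twisting by \(L^k\), we get homomorphisms
\[
\Theta_i=\Theta(\pi^*s_i,\phi^k)\colon\ \pi^*M\longrightarrow\pi^*M\otimes L^k,
\]
which vanish outside \(\pi^{-1}(U)\). The endomorphism
\(\sum_i\lambda_i\Theta_i(y)=\Theta(v^m,\phi_y^k)\) has the nonzero
eigenvalue \(c\,\phi_y(v)^k\). Hence its characteristic polynomial has a
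nonzero coefficient besides the leading one. In other words,
\(\tr\Ext^j\bigl(\sum_i\lambda_i\Theta_i(y)\bigr)\neq0\) for some
\(j\ge1\). With indeterminates \(T_1,\dots,T_h\), expand
\[
\tr\Ext^j\Bigl(\sum_iT_i\Theta_i\Bigr)
=\sum_{|\gamma|=j}\sigma_\gamma T^\gamma,
\qquad
\sigma_\gamma\in H^0(Y,L^{jk}).
\]
Setting \(T_i=\lambda_i\) shows that \(\sigma_\gamma(y)\ne0\) for some
\(\gamma\). Locally, \(\sigma_\gamma\) is a homogeneous polynomial of degree
\(j\ge1\) in the matrix entries of the \(\Theta_i\), so it vanishes outside
\(\pi^{-1}(U)\). Thus \(y\in Y_{\sigma_\gamma}\subset\pi^{-1}(U)\), as
required.
\end{proof}

\section{Tensor products and polynomial representations}
\label{sec:applications}

By the definition of \(f\)-ampleness, in both proofs below we may assume that
\(S=\Spec R\) and that the given bundles are ample, and we have to show that
the resulting bundle is ample.

\begin{proof}[Proof of Theorem~\ref{tensor}]
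Let \(E_1\) and \(E_2\) be ample. By Lemma~\ref{sums} and
Theorem~\ref{divided}, so is
\[
\Gamma^2(E_1\oplus E_2)\simeq
\Gamma^2E_1\oplus(E_1\otimes E_2)\oplus\Gamma^2E_2.
\]
Its quotient \(E_1\otimes E_2\) is ample by Lemma~\ref{sums}.
\end{proof}

Put \(V=R^r\). A \(\GL(V)\)-module \(W\) is \emph{polynomial} when the action
comes from an action of the monoid scheme \(\End(V)\). Then
\(W=\bigoplus_{d\ge0}W_d\), where a scalar matrix \(\lambda\) acts on \(W_d\)
by \(\lambda^d\). The bundle \(E(W)\) is obtained by gluing copies of
\(W\otimes_R\cO_X\) along the transition matrices of \(E\). The remaining
argument is the standard observation that polynomial modules are generated by
divided powers; compare \cite{AB}, \cite{Totaro} and
\cite[Appendix]{Langer}.

\begin{proof}[Proof of Theorem~\ref{polynomial}]
Let \(w\in W_d\) with \(d\ge1\). The map \(g\mapsto gw\) on \(\End(V)\) is
homogeneous of degree \(d\). So it is an element of
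\(W\otimes\Sym^d\End(V)^*\), that is, a linear map
\[
u_w\colon\Gamma^d\End(V)\longrightarrow W.
\]
Evaluation at the identity matrix is an element of \(\Gamma^d\End(V)\) which
\(u_w\) sends to \(w\). The identity \((g'g)w=g'(gw)\) says that \(u_w\) is
equivariant, where \(\GL(V)\) acts on \(\End(V)\simeq V^{\oplus r}\) by left
multiplication. Thus \(u_w\) induces a homomorphism
\[
\Gamma^d(E^{\oplus r})\longrightarrow E(W),
\]
whose source is ample by Lemma~\ref{sums} and Theorem~\ref{divided}. Since
\(W_0=0\), the elements \(w\) considered generate \(W\). Trivializing \(E\)
locally, we see that \(E(W)\) is the sum of the images of these
homomorphisms. It is therefore ample by Lemma~\ref{sums}.
\end{proof}

\section*{Declaration on the use of generative AI}

This note was written by Claude, an AI model developed by Anthropic.

\end{document}
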